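\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[lined,boxed,ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\Tind}{\mathcal{T}_{\mathsf{ind}}}
\newcommand{\Trank}{\mathcal{T}_{\mathsf{rank}}}
\newcommand{\Augment}{\textup{\texttt{Augment}}}
\newcommand{\FillPrune}{\textup{\texttt{FillPrune}}}
\SetKwFor{RepTimes}{repeat}{times}{end}

\title{Simpler Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit matroid intersection: two matroids on the same $n$ elements are given
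by oracles, and one seeks a common independent set of the maximum size $r$.
Chakrabarty, Lee, Sidford, Singla, and Wong (2019) showed that $O(nr\log r)$
independence queries suffice to solve the problem exactly, and that
$O(n^{1.5}\sqrt{\log r}/\eps^{1.5})$ suffice for a $(1-\eps)$-approximation. We
prove both theorems from elementary facts about spans and circuits.\smallskip

The exact bound follows from one induction on a minor, with no lemma about
augmenting paths. The approximate bound follows by alternating two greedy scans,
with no exchange steps, binary search, or optimal bases. The latter algorithm is
deterministic and makes $O(n/\eps^2)$ queries, which also removes a factor of
$\log r$ from the recent bound of Huang and Kobayashi. The same two procedures
recover the rank oracle results of Chakrabarty et al.
\end{abstract}

\section{Introduction}

Let $\M_1=(V,\I_1)$ and $\M_2=(V,\I_2)$ be matroids on a set $V$ of $n$ elements.
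The \emph{matroid intersection} problem asks for a member of $\I_1\cap\I_2$ of the
largest size, which we call $r$. A member of size at least $(1-\eps)r$ is a
\emph{$(1-\eps)$-approximation}. The usual means of access is an
\emph{independence oracle}, which tests in time $\Tind$ whether a set lies in $\I_i$.

Chakrabarty, Lee, Sidford, Singla, and Wong~\cite{CLSSW} obtained two principal
results in this model, an exact algorithm and a subquadratic approximation scheme.
Their proofs rest on the theory of shortest paths in the exchange graph, and the
second also on a long development of ``augmenting sets''. Later proofs of the
second result use auctions and optimal bases instead~\cite{BT,HK}. \emph{How much
of this machinery do the two theorems need?} We show that each has a
self-contained proof of about a page. The first is Theorem~1 of~\cite{CLSSW}
(proved in Section~\ref{sec:exact}).

\begin{thm}\label{thm:exact}
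A largest common independent set can be found deterministically in
$O(nr\log r\cdot\Tind)$ time.
\end{thm}

We obtain the second in a stronger form (proved in Section~\ref{sec:approx},
independently of the first).

\begin{thm}\label{thm:approx}
For every $\eps\in(0,1)$, a $(1-\eps)$-approximation can be found deterministically
in $O(\min\{n/\eps^{2},\,n^{1.5}/\eps^{1.5}\}\cdot\Tind)$ time.
\end{thm}

This implies Theorem~2 of~\cite{CLSSW}, whose bound is
$O(n^{1.5}\sqrt{\log r}/\eps^{1.5}\cdot\Tind)$. Since $r\le n$, it also implies
Theorem~3 of~\cite{CLSSW}, whose bound is
$\tilde O((n^2/(r\eps^2)+r^{1.5}/\eps^{4.5})\cdot\Tind)$ and whose original proof
adds the Frank--Wolfe method and random sampling.

\paragraph{The Rank Oracle.}
A \emph{rank oracle} reports the rank of a set in time $\Trank$. Running our two
procedures with this oracle gives the remaining result of~\cite{CLSSW}, their
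Theorem~4 (proved in Section~\ref{sec:rank}).

\begin{thm}\label{thm:rank}
With rank oracles, a largest common independent set can be found in
$O(n\sqrt r\log n\cdot\Trank)$ time, and a $(1-\eps)$-approximation in
$O(n\eps^{-1}\log n\cdot\Trank)$ time.
\end{thm}

\subsection{Our Techniques}

Both proofs use one upper bound on $r$. If every element is spanned by $A$ in
$\M_1$ or by $B$ in $\M_2$, then $r\le|A|+|B|$.

\paragraph{Contracting instead of following a path.}
To enlarge a common independent set $S$, take the elements that can be added to it
in $\M_2$. If none can also be added in $\M_1$, let $L$ be the part of $S$ needed to
span them in $\M_1$. The upper bound says $|L|\ge r-|S|$. We contract $L$ in $\M_1$,
delete it from $\M_2$, enlarge $S\setminus L$ recursively, and put $L$ back. If the
recursion promises not to shrink the $\M_2$-span, then one exchange repairs the
result. The lower bound on $|L|$ limits the depth to $r/(r-|S|)$, and a harmonic sum
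finishes the proof.

\paragraph{Filling and pruning.}
A maximal common independent set is a $\frac12$-approximation, by the upper bound
with $A=B=S$. We split $S$ into $k$ levels and make each level $S_\ell$ maximal
relative to the lower levels in $\M_1$ and to the higher levels in $\M_2$. The upper
bound then reads $r\le|S|+|S_\ell|$, and some level has size at most $|S|/k$. An
upward greedy scan fills the levels. It may break independence in $\M_2$, which a
downward greedy scan restores. Each level accepts at most $r$ insertions in the
whole run, so among $k^2$ rounds there is one that prunes almost nothing.

\subsection{Related Works}

The problem was first solved by Edmonds~\cite{Edm70}. Cunningham~\cite{Cun86} used
$O(nr^{1.5})$ independence queries, and his method approximates with $O(nr/\eps)$
queries~\cite{CQ16}. Theorem~\ref{thm:exact} is no longer the best exact bound:
building on~\cite{BBMN}, Blikstad~\cite{Bli21} reached $\tilde O(nr^{3/4})$ queries
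with randomization and $\tilde O(nr^{5/6})$ without, by more involved algorithms.

The simplest earlier route to Theorem~\ref{thm:exact} that we know is
Nguy\~{\^e}n's note~\cite{Ngu19}. It states $O(nr\log^2r)$, and one logarithm
disappears if membership in a layer is tested by a single query, as remarked
in~\cite{CLSSW}. That proof imports the shortest augmenting path lemma, the
optimality criterion for the exchange graph, and Cunningham's bound on path length.
The proof in~\cite{CLSSW} uses monotonicity of distances in place of the last of
these. Our recursion visits the same breadth-first layers, and it borrows binary
search from these two papers. Our contribution here is the induction, which makes
all of those lemmas unnecessary. Repairing one exchange at a time along a chain of
spans goes back to Edmonds' work on matroid partition~\cite{Edm65}, and a thin layer
also serves as an approximate cut in~\cite{EN26}.

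The work closest to Theorem~\ref{thm:approx} is on auctions. Blikstad and
Tu~\cite{BT}, following~\cite{FZ95,SI95}, maintain two weight functions and two
maximum-weight bases under a tie-breaking rule. They use $O(n^2/(r\eps^2))$ queries,
which yields $O(n^{1.5}/\eps^{1.5})$ once it is balanced against Cunningham's
algorithm. Huang and Kobayashi~\cite{HK} combine the bipartite auction of Assadi,
Liu, and Tarjan~\cite{ALT} with Fleiner's matroid version of stable
matching~\cite{Fle03}, and use $O(n\log r/\eps^2)$ queries. Their framework evicts
the cheapest element of a fundamental circuit, located by binary search. It is
analyzed through minimum-price bases, the gross substitutes property, and weight
splitting. It also covers streaming and weights (see also Terao~\cite{Ter26}),
which we do not.

Our algorithm belongs to this family. Its levels are the prices of~\cite{HK}, or the
labels of a push-relabel method~\cite{FM12}, and the schedule of $O(1/\eps^2)$
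rounds is that of~\cite{ALT,HK}. Cutting at the thinnest level is as in~\cite{BT},
and the monotone spans of Lemma~\ref{lem:second} are how price monotonicity is
proved in~\cite{Ter26}. We change two things. All evictions of a round are postponed
to one greedy scan, which eliminates circuit finding and with it the logarithm.
Also, levels are filled in increasing order, each against the levels beneath it, so
that the short Lemma~\ref{lem:first} replaces the theory of optimal bases.

\section{Preliminaries}

\subsection{Notation}

\textbf{Sets}: We abbreviate $X\cup\{e\}$ to $X+e$ and $X\setminus\{e\}$ to $X-e$.
\smallskip

\noindent\textbf{Ranks and Spans}: The rank function of $\M_i$ is $\rk_i$, and
$\spn_i(X)=\{e:\rk_i(X+e)=\rk_i(X)\}$. A \emph{circuit} is a minimal dependent set.
\smallskip

\noindent\textbf{Minors}: $\M|U$ is the restriction of $\M$ to $U$. For an
independent set $L$, the contraction $\M/L$ is the matroid on $V\setminus L$ in which
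$Y$ is independent when $L\cup Y$ is independent in $\M$. A query to such a minor is
one query to $\M$.\smallskip

\noindent\textbf{Running Time}: As is implicit in~\cite{CLSSW}, specifying the
queried set is part of the cost of a query. Our remaining bookkeeping fits within
the query bounds, so we count queries. We assume $r\ge2$ to keep logarithms positive.

\subsection{Matroid Theory}

Besides the axioms we use only the following facts~\cite[Chapter~39]{Sch03}. If
$X\subseteq\spn(Y)$, then $\spn(X)\subseteq\spn(Y)$ and $\rk(X)\le\rk(Y)$, and equal
ranks force equal spans. Each element of a circuit is spanned by the others. If $X$
is independent and $e\notin X$, then $e\in\spn(X)$ exactly when $X+e$ is dependent.
In that case $X+e$ contains exactly one circuit, and removing any element of that
circuit restores independence.

\begin{lem}[Covering by Spans]\label{lem:cover}
If $V=\spn_1(A)\cup\spn_2(B)$, then $r\le|A|+|B|$.
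\end{lem}
\begin{proof}
A common independent set has at most $|A|$ elements in $\spn_1(A)$ and at most $|B|$
elements in $\spn_2(B)$.
\end{proof}

\section{Exact Algorithm via Recursive Contraction}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}. The procedure \Augment{}
(Algorithm~\ref{alg:augment}) tries to enlarge a common independent set $S$ by one
element. For $e\in\spn_1(S)\setminus S$, write $C(e)$ for the $\M_1$-circuit in $S+e$.
An abort ends the whole recursion.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Augment(\M_1,\M_2,S\in\I_1\cap\I_2)$}\label{alg:augment}
$F\gets V\setminus\spn_2(S)$\label{ln:F}\;
\lIf{$S+e\in\I_1$ for some $e\in F$}{\Return $S+e$\label{ln:free}}
$L\gets S\cap\bigcup_{e\in F}C(e)$, and for each $f\in L$ record an $e_f\in F$ with
$f\in C(e_f)$\label{ln:L}\;
\lIf{$L=\emptyset$}{\textbf{abort}}
$U\gets V\setminus(F\cup L)$\;
$Y\gets\Augment\big((\M_1/L)|U,\ \M_2|U,\ S\setminus L\big)$ and $T\gets L\cup Y$\;
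\lIf{$T\in\I_2$}{\Return $T$}
Find $f\in L$ with $T-f\in\I_2$ and \Return $T-f+e_f$\label{ln:repair}\;
\end{algorithm}

\begin{lem}[One Augmentation]\label{lem:augment}
Unless it aborts, \Augment{} returns a common independent set of size $|S|+1$ whose
$\M_2$-span contains $S$.
\end{lem}
\begin{proof}
We induct on $|S|$. The claim is clear if the procedure returns in
Line~\ref{ln:free}. Otherwise the induction hypothesis gives $Y\in\I_2$, $T\in\I_1$,
$|T|=|S|+1$, and $S\subseteq\spn_2(T)$. If $T\in\I_2$ we are done.

If not, then $\rk_2(T)=|S|$, and so $\spn_2(T)=\spn_2(S)$. Extending $Y$ to an
$\M_2$-basis of $T$ leaves out exactly one element, which lies in $L$. Hence
Line~\ref{ln:repair} finds an $f$, and $T-f$ is a basis of $\spn_2(S)$. The element
$e_f\in F$ is outside this span. Thus $e_f\notin T$, and $T-f+e_f$ is in $\I_2$ and
spans $S$ in $\M_2$. Finally, $C(e_f)\subseteq L+e_f$ is the unique $\M_1$-circuit in
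$T+e_f$ and it contains $f$, so $T-f+e_f\in\I_1$.
\end{proof}

\begin{lem}[Recursion Depth]\label{lem:depth}
If $d=r-|S|$ is positive, then \Augment{} does not abort, and the recursion consists
of at most $r/d$ calls.
\end{lem}
\begin{proof}
Suppose Line~\ref{ln:L} is reached. Then $F\subseteq\spn_1(L)$, so
$V=\spn_1(L)\cup\spn_2(S)$, and Lemma~\ref{lem:cover} gives $|L|\ge d$. Next, let $O$
be a common independent set of size $r$. By the exchange axiom there is
$O'\subseteq O\setminus L$ with $L\cup O'\in\I_1$ and $|O'|\ge r-|L|$. It avoids
$F\subseteq\spn_1(L)$, so it is a common independent set of the two minors. Therefore
$S\setminus L$ falls short of the optimum of the recursive instance by at least $d$.

The same argument now applies at every depth, so each call that reaches
Line~\ref{ln:L} has $|L|\ge d>0$. These sets $L$ are disjoint subsets of the original
$S$. Hence there are at most $|S|/d+1=r/d$ calls.
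\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Start from $S=\emptyset$ and apply \Augment{} until it aborts. By
Lemmas~\ref{lem:augment} and~\ref{lem:depth}, this happens exactly when $|S|=r$.

Outside Line~\ref{ln:L} and the recursion, a call makes $O(n)$ queries. For
Line~\ref{ln:L}, start with $L=\emptyset$ and go through the elements $e\in F$. While
$L+e\in\I_1$, list $S\setminus L$ in any order and find by binary search the shortest
prefix $P$ with $(L\cup P)+e\notin\I_1$. The last element $f$ of $P$ lies in $C(e)$,
so we add it to $L$ and set $e_f=e$. Once $L+e$ is dependent, it contains $C(e)$.
This takes $O(|F|+|L|\log r)$ queries.

The sets $L$ of one recursion are disjoint subsets of $S$. So the augmentation with
$r-|S|=d$ costs $O(nr/d+r\log r)$ queries, and the final, aborted one has at most
$r+1$ calls and costs $O(nr+r\log r)$. Summing over $d=1,\dots,r$ gives
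$O(nr\log r)$.
\end{proof}

\section{Approximation Algorithm via Greedy Scans}\label{sec:approx}

In this section we prove Theorem~\ref{thm:approx}. The procedure \FillPrune{}
(Algorithm~\ref{alg:fillprune}) keeps a set $S$ and a partition of $V$ into
\emph{levels} $V_1,\dots,V_{k+1}$. We write $S_\ell=S\cap V_\ell$, and use
$S_{\le\ell}$, $S_{\ge\ell}$, $V_{\le\ell}$, $V_{>\ell}$ for the corresponding unions.
A \emph{round} consists of $k$ filling \emph{stages} followed by a pruning step.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\FillPrune(k)$}\label{alg:fillprune}
$S\gets\emptyset$, $V_1\gets V$, and $V_2,\dots,V_{k+1}\gets\emptyset$\;
\RepTimes{$k^2$}{
  \For{$\ell=1,\dots,k$}{
    \While{there is an element $e\in V_\ell\setminus\spn_1(S_{\le\ell})$}{
      \lIf{$e\in\spn_2(S_{\ge\ell})$}{move $e$ from $V_\ell$ to $V_{\ell+1}$}
      \lElse{insert $e$ into $S$}
    }
  }
  Scan $S$ from the highest level to the lowest, deleting from $S$ each element that
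  is spanned in $\M_2$ by those kept so far\;
}
\Return $S$\;
\end{algorithm}

Elements move only upward, and only while they are outside $S$. In particular
$S_{k+1}$ is always empty. We treat the two matroids separately.

\begin{lem}[The First Matroid]\label{lem:first}
From the end of stage $\ell$ until the next pruning step,
$V_{\le\ell}\subseteq\spn_1(S_{\le\ell})$. Moreover, $S\in\I_1$ at all times.
\end{lem}
\begin{proof}
Stage $i$ ends with $V_i\subseteq\spn_1(S_{\le i})$, and the later stages of the round
change neither side. This proves the first claim.

Suppose $S$ contains an $\M_1$-circuit $C$ at some moment. Let $\ell$ be the highest
level that $C$ meets, and let $e$ be the most recently inserted element of
$C\cap V_\ell$. Let $T$ be the value of $S_{\le\ell}$ just before that insertion, so
$e\notin\spn_1(T)$. The other elements of $C\cap V_\ell$ were already in $T$. The
remaining elements of $C$ are below level $\ell$, so they were below level $\ell$ at
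that time too, and by the first claim they lie in $\spn_1(T)$. Hence
$e\in\spn_1(C-e)\subseteq\spn_1(T)$, a contradiction.
\end{proof}

\begin{lem}[The Second Matroid]\label{lem:second}
For each $\ell\le k$, the set $\spn_2(S_{\ge\ell})$ never shrinks and always contains
$V_{>\ell}$. At most $r$ insertions are ever made at level $\ell$.
\end{lem}
\begin{proof}
A deleted element is spanned by kept elements of the same or higher levels, so the
span never shrinks. An element enters $V_{>\ell}$ only when it lies in this span.
Each insertion at level $\ell$ increases $\rk_2(S_{\ge\ell})$. This rank is at most
$r$, because $S\in\I_1$ makes every $\M_2$-independent subset of $S$ a common
independent set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume $\eps\ge1/(n+1)$, since a $(1-\frac1{n+1})$-approximation is already
optimal. Then $n/\eps^2=O(n^{1.5}/\eps^{1.5})$, so it is enough to prove the bound
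$O(n/\eps^2)$. Run \FillPrune{} with $k=\lceil2/\eps\rceil$.

\emph{Approximation.} Just before any pruning step, Lemmas~\ref{lem:first}
and~\ref{lem:second} give $V=\spn_1(S_{\le\ell})\cup\spn_2(S_{\ge\ell})$ for every
$\ell\le k$. By Lemma~\ref{lem:cover},
\[
  r\le|S_{\le\ell}|+|S_{\ge\ell}|=|S|+|S_\ell| .
\]
Averaging over $\ell$ gives $r\le(1+1/k)|S|$, so $|S|\ge r-r/k$. The run makes at
most $kr$ insertions and hence at most $kr$ deletions, so one of the $k^2$ rounds
deletes at most $r/k$ elements. That round ends with $|S|\ge r-2r/k\ge(1-\eps)r$.
Every round ends with $S\in\I_1\cap\I_2$ and $|S|=\rk_2(S)$, and this rank never
decreases. So the output is at least as large.

\emph{Queries.} Throughout stage $\ell$ we have $S_{\le\ell}\in\I_1$ by
Lemma~\ref{lem:first}. We also have $S_{\ge\ell}\in\I_2$, since it is untouched by
the earlier stages of the round and receives only elements outside its span. So each
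span test is one independence query. Since $S_{\le\ell}$ only grows during the stage,
one pass over $V_\ell\setminus S$ implements the while loop, with at most two queries
per element. An element so examined either moves up, which happens at most $nk$ times
in the whole run, or is not examined by any later stage of the round. Pruning takes
at most $n$ queries per round. The total is at most $2nk+3nk^2=O(n/\eps^2)$.
\end{proof}

\section{Speeding up Both Algorithms using Rank Oracle}\label{sec:rank}

In this section we prove Theorem~\ref{thm:rank} by implementing the same two
procedures with rank queries. We use the following observation from~\cite{CLSSW}.
Comparing $\rk(X\cup B)$ with $\rk(X)$ tells whether $B\subseteq\spn(X)$. If it is
not, repeatedly halving $B$ finds an element of $B\setminus\spn(X)$ in $O(\log n)$
queries.

\begin{lem}[Rank Implementations]\label{lem:rank}
With rank oracles, \Augment{} takes $O(n\log n)$ queries including its recursion, and
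$\FillPrune(k)$ takes $O(k^3+nk\log n)$ queries.
\end{lem}
\begin{proof}
In \Augment{}, the observation lists $F$ in $O(1+|F|\log n)$ queries, and the rest of
the call takes $O(1+|F|+|L|\log r)$. The sets $F$ and $L$ of all calls are pairwise
disjoint, and there are at most $r+1$ calls. This gives the first bound.

In \FillPrune{}, the observation performs one iteration of the while loop in
$O(\log n)$ queries and detects the end of a stage in $O(1)$. There are $k^3$ stages
and at most $nk+rk$ iterations, each being a move or an insertion. To prune, list $S$
from the highest level to the lowest. While $S\notin\I_2$, find the shortest dependent
prefix by binary search and delete its last element. This costs $O(1)$ queries per
round and $O(\log n)$ for each of the at most $kr$ deletions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Find a maximal common independent set greedily in $O(n)$ queries, and let $r_0$ be its
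size. By Lemma~\ref{lem:cover}, $r/2\le r_0\le r$. Run \FillPrune{} with
$k=\lceil\sqrt{r_0}\rceil$. As shown in Section~\ref{sec:approx}, its output is within
$2r/k=O(\sqrt r)$ of optimal, so $O(\sqrt r)$ applications of \Augment{} finish the
job. By Lemma~\ref{lem:rank}, the total is $O(n\sqrt r\log n)$ queries.

For the approximation, if $\eps\ge n^{-1/2}$, run \FillPrune{} with
$k=\lceil2/\eps\rceil$. Here $k^2=O(n)$, so the cost is $O(n\eps^{-1}\log n)$. If
$\eps<n^{-1/2}$, then $\sqrt r<\eps^{-1}$ and the exact algorithm meets the bound.
\end{proof}

\end{document}
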